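\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hdet}{Hdet}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\lhu}{\leftharpoonup}
\newcommand{\rhu}{\rightharpoonup}
\newcommand{\To}{\longrightarrow}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[Transfer and the skew Calabi--Yau property]{Transfer and the skew Calabi--Yau property of flat Hopf Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
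We give a short proof of Zhu's theorem that a faithfully flat $H$-Galois extension $B$ of $A$ is skew Calabi--Yau whenever $A$ and $H$ are. The homological integral of $H$ defines a transfer map in Hochschild cohomology, which sends a twisted volume on $A$ to a twisted volume on $B$. The argument needs only flatness, and so answers a question of Zhu. It also gives his formula for the Nakayama automorphism of a crossed product.
\end{abstract}

\maketitle

\section*{Introduction}

Skew Calabi--Yau algebras are a twisted version of Ginzburg's Calabi--Yau algebras \cite{Gin2007, RRZ2014}. Several constructions involving a skew Calabi--Yau Hopf algebra $H$ are known to produce such algebras. Yu treated Galois objects \cite{Yu2016}, Yu, Van Oystaeyen and Zhang treated certain cleft extensions of Koszul algebras \cite{YVOZ2016}, and Le Meur treated smash products \cite{LMeu2019}. Zhu then proved a theorem for all faithfully flat $H$-Galois extensions $A \subseteq B$ \cite[Theorem 2.15]{Zhu2025}, and asked whether flatness is enough \cite[Question 2.20]{Zhu2025}. Independently, Le Clainche studied the smoothness of these extensions \cite{LC2024} and duality for exact sequences of Hopf algebras \cite{LC2025}.

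Zhu's proof starts from \c{S}tefan's spectral sequence \cite{Ste1995}, and therefore has to determine the $H$-module $\Ext^i_{A^e}(A, B^e)$. To this end he lifts $\mathbf{R}\!\Hom_{A^e}(A,-)$ to derived categories of Hopf bimodules over $H^e$ and applies two structure theorems for Hopf modules. This describes $\Ext^i_{B^e}(B, B^e)$ on each side separately. An argument with two-sided tilting complexes then gives invertibility.

None of these steps is needed here. We use the homological integral of $H$ to define a transfer map $\tr: \HH^i(A,M) \to \HH^{i+n}(B,M)$ for $B$-bimodules $M$, and we prove an analogue of Shapiro's lemma.

\begin{prop}\label{intro-prop} (Proposition \ref{Shapiro})
Let $H$ be skew Calabi--Yau of dimension $n$, and let $A \subseteq B$ be a flat $H$-Galois extension with $A$ homologically smooth. For every $B$-bimodule $M$, the transfer induces isomorphisms
\[ \HH^i(A, M) \cong \HH^{i+n}(B, M \otimes_A B). \]
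\end{prop}

It suffices to check this for injective $M$, where only the $H$-action in degree zero occurs. For $M = B \otimes B$, the proposition says that the map we wish to invert becomes invertible after the base change $B \otimes_A -$, and the main theorem follows by descent. One transfer serves both the left and the right side. It therefore produces an element which freely generates $\Ext^{d+n}_{B^e}(B,B^e)$ on both sides, and this makes tilting complexes unnecessary.

\begin{thm}\label{intro-thm} (Theorem \ref{main})
Let $A \subseteq B$ be an $H$-Galois extension with $B$ flat over $A$ on both sides, for instance a faithfully flat one. Suppose that $H$ is skew Calabi--Yau of dimension $n$. If $A$ is skew Calabi--Yau (resp., has Van den Bergh duality) of dimension $d$, then the same holds for $B$ in dimension $d+n$.
\end{thm}

The proof uses only textbook homological algebra and Morita's theorem. Several of its ingredients have earlier sources. The transfer is modelled on corestriction in group cohomology \cite[III.9]{Bro1982}; for semisimple $H$ it is the action of an ordinary integral. The $H$-action in degree zero is the Miyashita--Ulbrich action \cite{DT1989, Ste1995}. We describe it through $B \otimes_A B$ as in \cite[Section 2]{Zhu2025}, and a resolution related to that of Lemma \ref{smooth} appears in \cite{LNZZ2026}. For faithfully flat extensions, the existence of isomorphisms as in Proposition \ref{descent} is due to Zhu \cite[Propositions 2.12 and 2.13]{Zhu2025}.

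Section \ref{sec-pre} fixes notation and proves three elementary lemmas. Section \ref{sec-main} proves Proposition \ref{intro-prop} and Theorem \ref{intro-thm}. Section \ref{sec-Nak}, which is not needed for the main theorem, derives Zhu's formula for the Nakayama automorphism of a crossed product.

\section{Preliminaries}\label{sec-pre}

We work over a field $\kk$. For an algebra $R$, the functors $\Hom_{R^e}$ and $\Ext_{R^e}$ are taken in the category of $R$-bimodules. We write $\HH^i(R,M) = \Ext^i_{R^e}(R,M)$. This is zero for $i<0$, and for $i = 0$ it is $M^R = \{ m \mid rm = mr \text{ for all } r \in R\}$.

A module is {\it perfect} if it has a finite resolution by finitely generated projective modules. Finite direct sums and direct summands of perfect modules are perfect, and so is a module with a finite resolution by perfect modules. The algebra $R$ is {\it homologically smooth} if it is a perfect $R$-bimodule. In that case $\HH^i(R,-)$ commutes with direct sums.

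\subsection{Skew Calabi--Yau algebras}

If $X$ is a left and $Y$ a right $R$-module, then $X \otimes Y$ is a bimodule by $r(x \otimes y)r' = rx \otimes yr'$. Put
\[ \omega^i_R = \HH^i(R, R \otimes R). \]
For $x \in X$, $y \in Y$ and $w \in \omega^i_R$, let $ywx \in \HH^i(R, X \otimes Y)$ be the image of $w$ under the map induced by the bimodule map $R \otimes R \to X \otimes Y$, $1 \otimes 1 \mapsto x \otimes y$. For $X = Y = R$, this is the usual bimodule structure of $\omega_R^i = \Ext^i_{R^e}(R,R^e)$.

\begin{defn}
A homologically smooth algebra $R$ has {\it Van den Bergh duality} of dimension $d$ if $\omega^i_R = 0$ for $i \neq d$ and the bimodule $\omega^d_R$ is invertible. It is {\it skew Calabi--Yau} if moreover $\omega^d_R \cong R_\mu$, the bimodule $R$ with right action twisted by an automorphism $\mu$. One calls $\mu$ a {\it Nakayama automorphism}.
\end{defn}

An element $e$ of a bimodule is a {\it twisted volume} if it is a free generator of both the left and the right module. In that case $er = \mu(r)e$ defines an automorphism $\mu$ of $R$, and the bimodule is isomorphic to $R_\mu$. Conversely, $1 \in R_\mu$ is a twisted volume.

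\begin{lem}\label{base-change}
Let $R$ be homologically smooth. The map
\[ Y \otimes_R \omega^i_R \otimes_R X \To \HH^i(R, X \otimes Y), \qquad y \otimes w \otimes x \mapsto ywx, \]
is bijective in each of the following cases:
\begin{enumerate}
\item $X$ and $Y$ are flat;
\item $Y = R$ and $R$ is skew Calabi--Yau.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q \to R$ be a finite resolution by finitely generated projective bimodules, and put $Q^\vee = \Hom_{R^e}(Q, R \otimes R)$. The same rule gives an isomorphism of complexes $Y \otimes_R Q^\vee \otimes_R X \cong \Hom_{R^e}(Q, X \otimes Y)$. The tensor products commute with cohomology. In case (1) this is flatness. In case (2), $Q^\vee$ is a bounded complex of projective right modules with projective cohomology, so it is split.
\end{proof}

\subsection{The homological integral}

From now on, $(H, \Delta, \varepsilon, S)$ is a Hopf algebra which is skew Calabi--Yau of dimension $n$. As in \cite{Zhu2025}, we take $S$ to be bijective; by \cite[Proposition 3.4.2]{LMeu2019} this is no restriction. We write $\Delta(h) = \sum h_1 \otimes h_2$, and $\Hom_H$ and $\Ext_H$ refer to right modules. The next lemma is well known.

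\begin{lem}\label{integral}
The trivial right $H$-module $\kk$ has a finite resolution $P$ by finitely generated projective modules. The space $\Ext^i_H(\kk,H)$ is zero for $i \ne n$ and one-dimensional for $i = n$.
\end{lem}
\begin{proof}
A finite resolution $Q \to H$ by finitely generated projective bimodules splits as a complex of left modules, so we can take $P = \kk \otimes_H Q$. Then $\Hom_H(P,H) = \Hom_{H^e}(Q, \kk \otimes H)$ has cohomology $\omega^i_H \otimes_H \kk$, by Lemma \ref{base-change} (2).
\end{proof}

We fix $P$, and a cocycle $z: P_n \to H$ whose class spans $\Ext^n_H(\kk,H)$. This class is a {\it homological integral} in the sense of \cite{LWZ2007}.

\subsection{A criterion for invertibility}

\begin{lem}\label{criterion}
Let $A \subseteq B$ be algebras, $\omega$ an $A$-bimodule and $U$ a $B$-bimodule. Let $j: \omega \to U$ be an $A$-bimodule map such that the induced maps $\omega \otimes_A B \to U$ and $B \otimes_A \omega \to U$ are bijective.
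\begin{enumerate}
\item If $e \in \omega$ is a twisted volume, then so is $j(e) \in U$.
\item If $\omega$ is invertible, then so is $U$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is immediate. In (2), $U \cong \omega \otimes_A B$ is a progenerator of the category of right $B$-modules. Since $- \otimes_A \omega$ is an autoequivalence of the category of right $A$-modules, we have
\[ B = \Hom_A(A,B) \cong \Hom_A(\omega, B \otimes_A \omega) \cong \Hom_A(\omega, U) \cong \End_B(U). \]
The composite sends $b$ to the endomorphism with $j(w) \mapsto bj(w)$, which is left multiplication by $b$. So $U$ is invertible by Morita's theorem.
\end{proof}

\section{Duality for flat Hopf Galois extensions}\label{sec-main}

\subsection{Hopf Galois extensions}

Let $B$ be a right $H$-comodule algebra with coaction $\rho(b) = \sum b_0 \otimes b_1$, and let $A = \{ b \mid \rho(b) = b \otimes 1 \}$. Put $T = B \otimes_A B$. We assume that $A \subseteq B$ is {\it $H$-Galois}, which means that
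\[ \beta: T \To B \otimes H, \qquad x \otimes_A y \mapsto \sum xy_0 \otimes y_1, \]
is bijective. We also assume that it is {\it flat}, which means that $B$ is flat over $A$ on both sides. This covers the faithfully flat extensions of \cite{Zhu2025}: an $H$-Galois extension which is faithfully flat on one side is so on the other \cite[Theorem I]{Sch1990}. Finally, we assume that $A$ is homologically smooth.

Transport left multiplication on the factor $H$ through $\beta$. This makes $T$ a free left $H$-module, with action written $\rhu$. Since $\beta(xty) = (x \otimes 1)\beta(t)\rho(y)$, the algebra $H$ acts by $B$-bimodule maps, and $\kk \otimes_H T \cong B$ as a bimodule.

For a $B$-bimodule $M$, the space $M^A = \Hom_{B^e}(T,M)$ is therefore a right $H$-module. If we write $\beta^{-1}(1 \otimes h) = \sum \kappa^1(h) \otimes_A \kappa^2(h)$, the action is $m \lhu h = \sum \kappa^1(h) m \kappa^2(h)$. We shall use the $A$-bimodule maps
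\begin{align*}
\iota &: M \To M \otimes_A B, & m &\mapsto m \otimes_A 1, \\
\beta_M &: M \otimes_A B \To M \otimes H, & m \otimes_A b &\mapsto \sum mb_0 \otimes b_1,
\end{align*}
where $A$ acts on $M \otimes H$ through $M$. The map $\beta_M = M \otimes_B \beta$ is bijective.

\begin{lem}\label{degree-zero}
For every $B$-bimodule $M$, the map
\[ M^A \otimes H \To (M \otimes_A B)^A, \qquad m \otimes h \mapsto \iota(m) \lhu h, \]
is an isomorphism of right $H$-modules, where $H$ acts on the source through the second factor.
\end{lem}
\begin{proof}
The map is clearly $H$-linear. As $\beta$ intertwines $\id \otimes \rho$ and $\id \otimes \Delta$, we have
\[ \sum \kappa^1(h) \otimes_A \kappa^2(h)_0 \otimes \kappa^2(h)_1 = \sum \kappa^1(h_1) \otimes_A \kappa^2(h_1) \otimes h_2. \]
Hence
\begin{equation}\label{diagonal}
\beta_M\big( \iota(m) \lhu h \big) = \sum (m \lhu h_1) \otimes h_2 .
\end{equation}
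Now $\beta_M$ identifies $(M \otimes_A B)^A$ with $M^A \otimes H$. The right side of \eqref{diagonal} defines a bijection of $M^A \otimes H$, with inverse $m \otimes h \mapsto \sum (m \lhu Sh_1) \otimes h_2$.
\end{proof}

The smoothness assertion below is known, see \cite[Theorem 1.1]{LC2024} and \cite[Proposition 2.14]{Zhu2025}.

\begin{lem}\label{smooth}
\begin{enumerate}
\item The $B$-bimodule $T$ is perfect, and $\Ext^*_{B^e}(T,-) = \HH^*(A,-)$ as $\delta$-functors on $B$-bimodules.
\item The complex $C = P \otimes_H T$ is a finite resolution of $B$ by direct summands of finite direct sums of copies of $T$. In particular, $B$ is homologically smooth.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $B \otimes_A - \otimes_A B$ is exact, is left adjoint to restriction, preserves finitely generated projectives and sends $A$ to $T$. This gives (1). The functor $- \otimes_H T$ is exact, and sends $\kk$ to $B$ and $H$ to $T$. This gives (2).
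\end{proof}

\subsection{The transfer map}

Mapping a projective resolution of $B$ to $C$ gives maps
\begin{equation}\label{comparison}
\mathrm{H}^i\big( \Hom_H(P, N^A) \big) = \mathrm{H}^i\big( \Hom_{B^e}(C,N) \big) \To \HH^i(B,N),
\end{equation}
natural in the $B$-bimodule $N$. They are bijective if $\HH^q(A,N) = 0$ for all $q>0$, because then the terms of $C$ are acyclic for $\Hom_{B^e}(-,N)$ by Lemma \ref{smooth}.

Let $c \in \Ext^n_{B^e}(B,T)$ be the class that \eqref{comparison} assigns to the cocycle $C_n \to T$, $p \otimes t \mapsto z(p) \rhu t$.

\begin{defn}
For a $B$-bimodule $N$, the {\it transfer} is the Yoneda product with $c$:
\[ \tr: \HH^i(A,N) = \Ext^i_{B^e}(T,N) \To \HH^{i+n}(B,N), \qquad \xi \mapsto \xi \circ c. \]
\end{defn}

The transfer is natural in $N$ and commutes, up to sign, with connecting maps. For $v \in N^A$, the naturality of \eqref{comparison} shows that $\tr(v)$ is the class of the cocycle $p \mapsto v \lhu z(p)$.

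\begin{prop}\label{Shapiro}
For every $B$-bimodule $M$ and every $i \in \mathbb{Z}$, the map
\[ \tau^i = \tr \circ\, \iota_* : \HH^i(A,M) \To \HH^{i+n}(B, M \otimes_A B) \]
is bijective.
\end{prop}
\begin{proof}
First let $M = I$ be injective. Then $\HH^q(A,I) = \Ext^q_{B^e}(T,I) = 0$ for $q \neq 0$. As an $A$-bimodule, $I \otimes_A B \cong I \otimes H$ is a direct sum of copies of $I$, so $\HH^q(A, I \otimes_A B) = 0$ for $q \neq 0$ as well. By \eqref{comparison} and Lemma \ref{degree-zero}, $\HH^*(B, I \otimes_A B)$ is the cohomology of
\[ \Hom_H\big(P, (I \otimes_A B)^A\big) \cong \Hom_H(P, I^A \otimes H) \cong I^A \otimes \Hom_H(P,H). \]
By Lemma \ref{integral}, this cohomology is $I^A \otimes [z]$ in degree $n$ and zero elsewhere. For $m \in I^A$, the class $\tau^0(m)$ is that of $p \mapsto \iota(m) \lhu z(p)$, which is $m \otimes [z]$. So every $\tau^i$ is bijective for $I$.

The general case follows by dimension shifting. Both sides vanish for $i < -n$. Assume that $\tau^{i-1}$ is bijective for all bimodules, and choose an exact sequence $0 \to M \to I \to M' \to 0$ with $I$ injective. Since $- \otimes_A B$ is exact, $\tau$ maps the exact sequence
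\[ \HH^{i-1}(A,I) \to \HH^{i-1}(A,M') \to \HH^i(A,M) \to \HH^i(A,I) \to \HH^i(A,M') \]
to the corresponding one for $\HH^{*+n}(B, - \otimes_A B)$. It is bijective on the first, second and fourth terms, hence injective on the third. As $M$ is arbitrary, it is injective on the fifth term too. By the five lemma it is bijective on the third.
\end{proof}

\subsection{Proof of the main theorem}

Let $j$ be the composite
\[ j: \omega^i_A = \HH^i(A, A \otimes A) \To \HH^i(A, B \otimes B) \xrightarrow{\ \tr\ } \HH^{i+n}(B, B \otimes B) = \omega_B^{i+n}. \]
If $X$ is a left and $Y$ a right $B$-module, the naturality of the transfer gives
\begin{equation}\label{tr-linear}
\tr(ywx) = y\,j(w)\,x \in \HH^{i+n}(B, X \otimes Y)
\end{equation}
for $x \in X$, $y \in Y$ and $w \in \omega_A^i$. In particular, $j$ is an $A$-bimodule map.

\begin{prop}\label{descent}
Suppose that the extension is faithfully flat, or that $\omega^i_A$ is flat over $A$ on both sides. Then $j$ induces bijections
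\[ \omega^i_A \otimes_A B \To \omega_B^{i+n} \qquad \text{and} \qquad B \otimes_A \omega^i_A \To \omega_B^{i+n}. \]
\end{prop}
\begin{proof}
Denote the first map by $f: V \to U$. Take $M = B \otimes B$ in Proposition \ref{Shapiro}, so that $M \otimes_A B = B \otimes T$. The right $B$-module $T$ is flat, since $T \otimes_B - = B \otimes_A -$. Lemma \ref{base-change} (1), for $A$ and for $B$, therefore gives
\[ \HH^i(A, B \otimes B) = B \otimes_A V, \qquad \HH^{i+n}(B, B \otimes T) = T \otimes_B U = B \otimes_A U. \]
By \eqref{tr-linear} we have $\tau^i(ywx) = (y \otimes_A 1)\,j(w)\,x$, that is, $\tau^i = B \otimes_A f$. Hence $B \otimes_A f$ is bijective. In the faithfully flat case, so is $f$.

In the other case $V$ is a flat left $A$-module, and hence so is $B \otimes_A V \cong B \otimes_A U$. The left $B$-action on $U$ splits the map $U \to B \otimes_A U$, so $U$ is flat too. Now tensor the exact sequence
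\begin{equation}\label{equalizer}
0 \To A \To B \xrightarrow{\ b \,\mapsto\, \rho(b) - b \otimes 1\ } B \otimes H
\end{equation}
over $A$ with $V$ and with $U$. Both resulting sequences are exact. The map $f$ induces bijections on their last two terms, because $B \otimes H$ is a direct sum of copies of the right $A$-module $B$. So $f$ is bijective.

For the second map we pass to opposite algebras, and check that $j$ does not change. Let $H^{cop}$ be $H$ with the opposite comultiplication. The rule $b \mapsto \sum b_0 \otimes S^{-1}b_1$ makes $B^{op}$ a right $H^{cop}$-comodule algebra with coinvariants $A^{op}$. Identify $B^{op}$-bimodules with $B$-bimodules by exchanging sides. Then $B^{op} \otimes_{A^{op}} B^{op}$ becomes $T$, and the new Galois map is
\[ x \otimes_A y \mapsto \sum x_0y \otimes S^{-1}x_1 = \phi\beta(x \otimes_A y), \quad \text{where } \phi(b \otimes h) = \sum b_0 \otimes hS^{-1}b_1. \]
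The map $\phi$ is left $H$-linear, with inverse $b \otimes h \mapsto \sum b_0 \otimes hb_1$. So $A^{op} \subseteq B^{op}$ is a flat $H^{cop}$-Galois extension, and it defines the same action of the augmented algebra $H^{cop} = H$ on $T$. With the same $P$ and $z$, it has the same $c$, $\tr$ and $j$. Its first map is our second map.
\end{proof}

\begin{thm}\label{main}
Let $A \subseteq B$ be a flat $H$-Galois extension, where the Hopf algebra $H$ is skew Calabi--Yau of dimension $n$.
\begin{enumerate}
\item Van den Bergh duality of dimension $d$ for $A$ implies Van den Bergh duality of dimension $d+n$ for $B$.
\item Suppose that $A$ is skew Calabi--Yau of dimension $d$, with Nakayama automorphism $\mu_A$. Then $B$ is skew Calabi--Yau of dimension $d+n$, with a Nakayama automorphism $\mu_B$ that extends $\mu_A$.
\end{enumerate}
\end{thm}
\begin{proof}
The algebra $B$ is homologically smooth by Lemma \ref{smooth}. Each $\omega^i_A$ is zero or invertible, so Proposition \ref{descent} applies for every $i \in \mathbb{Z}$. It shows that $\omega_B^i = 0$ for $i \neq d+n$, and that $j: \omega_A^d \to \omega_B^{d+n}$ satisfies the hypothesis of Lemma \ref{criterion}. This proves (1).

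For (2), choose a twisted volume $e \in \omega_A^d$ with $ea = \mu_A(a)e$. Then $u = j(e)$ is a twisted volume of $\omega_B^{d+n}$, and $ua = \mu_A(a)u$ for $a \in A$. Define $\mu_B$ by $ub = \mu_B(b)u$.
\end{proof}

\section{Nakayama automorphisms of crossed products}\label{sec-Nak}

Let $B = A \#_\sigma H$ be a crossed product with invertible cocycle, and put $\gamma(h) = 1 \# h$. We recall some facts from \cite[Section 7.2 and Theorem 8.2.4]{Mon1993}. The extension $A \subseteq B$ is $H$-Galois, and it is faithfully flat because $B$ is a free left $A$-module. We have $a \# h = a\gamma(h)$. The map $\gamma$ is colinear and convolution invertible, and $\rho(\gamma^{-1}(h)) = \sum \gamma^{-1}(h_2) \otimes Sh_1$.

Let $A$ be skew Calabi--Yau of dimension $d$, and keep the notation $e$, $u$, $\mu_A$, $\mu_B$ of the last proof. Define $\chi: H \to \kk$ by $h[z] = \chi(h)[z]$.

\subsection{The weak action on $\omega_A^d$}

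Put $\omega = \omega_A^d$ and
\[ E = \HH^d(A, B \otimes B) = B \otimes_A \omega \otimes_A B. \]
By flatness, $\omega \subseteq \omega \otimes_A B \subseteq E$. For each $B$-bimodule $M$, the action of $H$ on $T$ gives a right action $\lhu$ on $\HH^d(A,M) = \Ext^d_{B^e}(T,M)$, natural in $M$. For $h \in H$ and $w \in \omega$, set
\begin{equation}\label{weak-action}
h \cdot w = \sum \gamma(h_1)\,(w \lhu Sh_2)\,\gamma^{-1}(S^2h_3) \in E.
\end{equation}

\begin{lem}\label{stable}
The element $h \cdot w$ lies in $\omega$.
\end{lem}
\begin{proof}
Define $\delta, \delta' : E \to E \otimes H$ by $\delta(ywx) = \sum y_0wx \otimes y_1$ and $\delta'(ywx) = \sum ywx_0 \otimes S^{-1}x_1$. We first prove that, for $w \in \omega$,
\begin{equation}\label{colinear}
\delta(w \lhu h) = \sum (w \lhu h_1) \otimes h_2, \qquad \delta'(w \lhu h) = \sum (w \lhu h_2) \otimes h_1.
\end{equation}
These identities are part of the Hopf bimodule structure found in \cite{Zhu2025}.

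Let $I$ be an injective resolution of the $B$-bimodule $M = B \otimes B$. By the proof of Proposition \ref{Shapiro}, $I \otimes_A B$ is a resolution of $M \otimes_A B$ by bimodules which are acyclic for $\Hom_{B^e}(T,-)$. So \eqref{diagonal}, applied to the terms of $I$, passes to cohomology and holds for $m \in E$. The $B$-bimodule map $\lambda: M \to M \otimes_A B$, $x \otimes y \mapsto x \otimes 1 \otimes_A y$, agrees with $\iota$ on $A \otimes A$. Hence $\lambda_*(w \lhu h) = \iota_*(w) \lhu h$. Since $\beta_M \lambda = \id \otimes \rho$ induces $\delta$, the first identity follows. The second is the first for the $H^{cop}$-Galois extension $A^{op} \subseteq B^{op}$.

From \eqref{colinear} we get
\begin{align*}
\delta(h \cdot w) &= \sum \gamma(h_1)(w \lhu Sh_4)\gamma^{-1}(S^2h_5) \otimes h_2 Sh_3 = (h \cdot w) \otimes 1, \\
\delta'(h \cdot w) &= \sum \gamma(h_1)(w \lhu Sh_2)\gamma^{-1}(S^2h_5) \otimes (S^2h_4)(Sh_3) = (h \cdot w) \otimes 1.
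\end{align*}
The sequence \eqref{equalizer} stays exact under $- \otimes_A \omega \otimes_A B$, so the first line gives $h \cdot w \in \omega \otimes_A B$. It also stays exact under $\omega \otimes_A -$, so the second line gives $h \cdot w \in \omega$.
\end{proof}

\subsection{The homological determinant and the Nakayama automorphism}

By Lemma \ref{stable}, there is a linear map $\varphi: H \to A$ with $h \cdot e = \varphi(h)e$.

\begin{thm}\cite[Theorem 4.11]{Zhu2025}
The map $\varphi$ has a convolution inverse $\Hdet: H \to A$, and
\[ \mu_B(a \# h) = \sum \mu_A(a) \Hdet(S^{-2}h_1) \,\#\, S^{-2}h_2\, \chi(Sh_3). \]
\end{thm}
\begin{proof}
Since $hz - \chi(h)z$ is a coboundary, we have $\tr(\xi \lhu h) = \chi(h)\tr(\xi)$ for $\xi \in E$. By \eqref{tr-linear}, the transfer is a $B$-bimodule map on $E$. Applying it to \eqref{weak-action} with $w = e$ gives
\[ \varphi(h)u = \sum \gamma(h_1)\,\chi(Sh_2)\, u\, \gamma^{-1}(S^2h_3). \]
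Thus $\varphi = \gamma * \chi S * \mu_B\gamma^{-1}S^2$ in the convolution algebra $\Hom(H,B)$. All three factors are invertible, the last with inverse $\mu_B \gamma S^2$. So $\varphi$ has an inverse $\Hdet$, and
\[ \mu_B\gamma S^2 = \Hdet * \gamma * \chi S. \]
The algebra maps $\rho$ and $b \mapsto b \otimes 1$ have the same composite with $\varphi$, hence with its inverse. Therefore $\Hdet$ takes values in $A$. Finally, evaluate the last identity at $S^{-2}h$. The formula follows, because $\mu_B|_A = \mu_A$, and because $\chi S^{-1}$ and $\chi S$ are both inverse to $\chi$ and so are equal.
\end{proof}

\begin{rk}
Zhu defines $h \cdot w$ as the action of the element $\sum \gamma(h_1) \otimes \gamma^{-1}(S^2h_2)$ of an algebra $\Lambda_1 \subseteq B^e$. His description of that action \cite[Theorem 3.8 (1) and Proposition 3.11]{Zhu2025} gives exactly \eqref{weak-action}. So $\Hdet$ is the homological determinant of \cite[Definition 4.8]{Zhu2025}. This comparison only matches the terminology, and no proof above depends on it.
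\end{rk}

\end{document}
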